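\documentclass[a4paper,11pt,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TLJ}{TLJ}

\numberwithin{equation}{section}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
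\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title[Free wreath products and planar algebras]{Free wreath products and planar algebras: a short proof of the Tarrago--Wahl theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tarrago and Wahl showed that the subfactor planar subalgebras of the graph planar algebra of a finite-dimensional $C^*$-algebra $A$ come from compact quantum groups acting on $A$, and that this correspondence turns free wreath products into free products. We give short proofs of both theorems. They use neither Tannaka--Krein duality, nor non-crossing partitions, nor any prior knowledge of the representations of free wreath products. One argument covers both Bichon's construction and that of Fima and Pittau.
\end{abstract}

\maketitle

\section{Introduction}

Compact quantum groups \cite{Wo87} and planar algebras \cite{J99} are two ways of describing quantum symmetry. They meet in Jones's planar algebra $\cP^{\Gamma(A)}$ \cite{J00}, where $\Gamma(A)$ is the inclusion graph of $\C\subset A$ and $A$ is a finite-dimensional $C^*$-algebra. If an action $\al$ of a compact quantum group on $A$ preserves the Markov trace $\tr$, it extends to the Jones tower, and Banica \cite{B05a} showed that its fixed points form a planar subalgebra $\cP(\al)\subset\cP^{\Gamma(A)}$. He obtained a converse for commutative $A$ in \cite{B05b}. The general converse is the first of the two main theorems of Tarrago and Wahl \cite{TW18}.

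\begin{thmx}\label{mainA}
Let $\cQ\subset\cP^{\Gamma(A)}$ be a subfactor planar subalgebra. Up to conjugacy, there is exactly one pair $(\G,\al)$, consisting of a compact quantum group and a faithful, centrally ergodic, $\tr$-preserving action on $A$, for which $\cP(\al)=\cQ$.
\end{thmx}

Their second theorem compares the free wreath product of quantum groups, introduced by Bichon \cite{Bi04} (see also \cite{BB07}), with the free product of planar algebras, introduced by Bisch and Jones \cite{BJ97}, \cite[Section 3.5]{J99}.

\begin{thmx}\label{mainB}
Let $\F$ and $\G$ act on finite-dimensional $C^*$-algebras $A$ and $B$ by faithful, centrally ergodic, $\tr$-preserving actions $\al$ and $\beta$. Then the action $\beta\wr_*\al$ of $\G\wr_*\F$ on $A\ot B$ is faithful, centrally ergodic and $\tr$-preserving, and
\[ \cP(\beta\wr_*\al)=\cP(\al)*\cP(\beta). \]
\end{thmx}

Here $\G\wr_*\F$ is defined by a universal property, in the manner of Fima and Troupel \cite{FT25}. For $A=C(X)$ it is Bichon's quantum group, and the statement is \cite[Theorem B]{TW18}. For $\F=\G_{aut}(A,\tr)$ it is the quantum group of Fima and Pittau \cite{FP16}, which is the other case proved in \cite{TW18}. In the remaining cases, Tarrago and Wahl take the displayed formula as their definition, so Theorem \ref{mainB} says that the two definitions agree.

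In \cite{TW18}, Theorem \ref{mainA} is proved by building a rigid $C^*$-tensor category from annular tangles and applying Woronowicz's duality theorem \cite{Wo88}. Theorem \ref{mainB} is first proved for $\G_{aut}(A,\tr)$, using the intertwiner spaces computed in \cite{LT16,FP16} and an analysis of tangles through Kreweras complements. Bichon's case is then deduced from that one. We replace these steps by three short arguments.
\begin{enumerate}
\item The orthogonal projections onto the spaces $\cQ_n$ define a functional on a free algebra, and this functional kills the relations saying that $\cQ$ is fixed. Hence these relations force no other vector to be fixed. This replaces Tannaka--Krein duality.
\item A free pair of tangles becomes a single ordinary tangle once we draw curves separating its two members. This gives generators of the free product without any partitions.
\item A three-line computation shows that fixing these generators is equivalent to the defining relations of $\G\wr_*\F$. This gives both inclusions of Theorem \ref{mainB} at once, for every $\F$.
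\end{enumerate}
Beyond the definitions of the objects involved, we rely only on the textbook facts (Q1), (Q2) and on the basic properties (P1), (P2) of $\cP^{\Gamma(A)}$ listed below. We do not revisit the applications given in \cite{TW18}.

Several of the ideas have precedents. The closest to (1) is Malacarne's proof of Woronowicz's theorem \cite{M18}, which also starts from a quotient of a free algebra, but works with all intertwiner spaces and concludes by the bicommutant theorem. Our functional is the Weingarten formula \cite{BC07} read as a definition. Invariant functionals are built directly from categorical data in \cite{BDV06,RV24}, and Schrijver \cite{S08} proved a classical counterpart of Theorem \ref{mainA} for contraction-closed algebras of tensors. The generators in (2) go back to Landau \cite{L02}. That they generate the free product is proved in \cite[Section 6]{TW18}, and the idea of testing an action on them is also taken from \cite{TW18}.

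Sections \ref{prequantum} and \ref{preplanar} fix notation and translate tangles into linear algebra. Theorem \ref{mainA} is proved in Section \ref{reconstruction}. Section \ref{freeproduct} treats the generators of a free product, and Section \ref{wreath} contains the proof of Theorem \ref{mainB}.

\section{Preliminaries on quantum groups}\label{prequantum}

Algebras and homomorphisms are unital. Compact quantum groups are taken in universal form, so $C(\G)$ is the enveloping $C^*$-algebra of the Hopf $*$-algebra $\Pol(\G)$. We use two standard facts, see \cite{DK94} or \cite[Chapter 1]{NT13}.
\begin{itemize}
\item[(Q1)] A Hopf $*$-algebra generated by the coefficients of a finite-dimensional unitary corepresentation is $\Pol(\G)$ for a compact quantum group $\G$.
\item[(Q2)] The Haar state is faithful on $\Pol(\G)$. Applying it to the entries of a finite-dimensional unitary representation gives the orthogonal projection onto the fixed vectors.
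\end{itemize}

\subsection{Actions and symmetries}
Let $A$ be a finite-dimensional $C^*$-algebra. Its Markov trace $\tr$ is the normalized trace of the left regular representation $\lambda$. Give $A$ the inner product $\langle a,b\rangle=\tr(b^*a)$ and choose an orthonormal basis $(e_i)$ of self-adjoint elements. Write $m$ for the multiplication and $\eta$ for the unit map, so that $\eta^*=\tr$. We regard $\xi\in A^{\ot n}$ as a map $\C\to A^{\ot n}$, with adjoint $\bra{\xi}$. Define $c_n\in A^{\ot n}$ by
\[ \bra{c_n}(a_1\ot\dots\ot a_n)=\tr(a_1\cdots a_n). \]
Thus $c_1=1$, $c_2=\sum_ie_i\ot e_i$, and $c_n$ is obtained from $1$ by $n-1$ applications of $m^*$.

Let $\cO$ be a $*$-algebra. The \emph{matrix} $u=u_\gamma$ of a linear map $\gamma:A\to A\ot\cO$ is given by $\gamma(e_j)=\sum_ie_i\ot u_{ij}$. We call $u$ \emph{orthogonal} if it is unitary with self-adjoint entries. The matrix $u^{\ot n}$ has entries $u_{i_1j_1}\cdots u_{i_nj_n}$. A linear map $L:A^{\ot k}\to A^{\ot l}$ is an \emph{intertwiner} if $Lu^{\ot k}=u^{\ot l}L$, and $\xi\in A^{\ot n}$ is \emph{fixed} if $u^{\ot n}\xi=\xi$. Intertwiners are closed under composition and tensor products, and also under adjoints if $u$ is unitary.

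\begin{defi}
A \emph{symmetry of $A$ over $\cO$} is a $*$-homomorphism $A\to A\ot\cO$ whose matrix is unitary.
\end{defi}

\begin{lem}[cf.\ \cite{B99}]\label{symlemma}
For a linear map $\gamma:A\to A\ot\cO$ with matrix $u$, the following are equivalent.
\begin{enumerate}
\item $\gamma$ is a symmetry.
\item $\gamma$ is a homomorphism and $u$ is unitary.
\item $u$ is orthogonal and fixes $c_1$ and $c_3$.
\end{enumerate}
In this case $(\tr\ot\id)\gamma=\tr(\cdot)1$.
\end{lem}

\begin{proof}
The map $\gamma$ is a homomorphism exactly when $m$ and $\eta$ are intertwiners, and it preserves adjoints exactly when the $u_{ij}$ are self-adjoint. Clearly (1) implies (2). Under (2), all the maps $\bra{c_n}$ are intertwiners. For $n=1$ this is the invariance of $\tr$. For $n=2$ it reads $u^\top u=1$, so $u^\top=u^*$, and (3) follows. Under (3), the vector $c_2$ is fixed because $uu^\top=1$. Hence $\eta=c_1$ and $m=(\bra{c_3}\ot\id)(\id\ot\id\ot c_2)$ are intertwiners, which gives (1).
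\end{proof}

An \emph{action} of $\G$ is a $*$-homomorphism $\al:A\to A\ot\Pol(\G)$ whose matrix is a representation. If $\al$ preserves $\tr$, it is a symmetry: $u_\al$ is invertible, and $u_\al^\top u_\al=1$ because $\tr\circ m$ is an intertwiner. The action is \emph{faithful} if the entries of $u_\al$ generate $C(\G)$, or equivalently $\Pol(\G)$. It is \emph{centrally ergodic} if the only fixed elements of $Z(A)$ are the scalars. Two actions on $A$ are \emph{conjugate} if an isomorphism of the quantum groups carries one to the other.

\subsection{Free wreath products}
Let $\al$ and $\beta$ be as in Theorem \ref{mainB}, and let $(f_k)$ be a self-adjoint orthonormal basis of $B$. We identify $A\ot B\ot\cO$ with $B\ot(A\ot\cO)$.

\begin{defi}[cf.\ \cite{FT25}]\label{defwreath}
A \emph{commuting pair} over $\cO$ consists of $*$-homomorphisms
\[ \iota:\Pol(\F)\to\cO,\qquad \rho:\Pol(\G)\to A\ot\cO \]
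such that the range of $\rho$ commutes with $(\id\ot\iota)\al(A)$. Let $\cW$ be the universal $*$-algebra carrying a commuting pair, and let $C(\G\wr_*\F)$ be its enveloping $C^*$-algebra. The \emph{free wreath action} is
\[ (\beta\wr_*\al)(a\ot b)=\big((\id\ot\rho)\beta(b)\big)\big(1_B\ot(\id\ot\iota)\al(a)\big), \]
and the comultiplication is the one for which its matrix $w$ is a representation.
\end{defi}

The algebra $\cW$ is given by generators and relations, the generators being the values of $\iota$ and the coordinates of the values of $\rho$ in the basis $(e_i)$. That the definition yields a compact quantum group will follow from Theorem \ref{wreaththm}.

Suppose that $A=C(X)$, with minimal projections $1_i$ and $\al(1_j)=\sum_i1_i\ot u_{ij}$. Then $\rho$ is a family $(\rho_i)_{i\in X}$ of $*$-homomorphisms $\Pol(\G)\to\cO$, and the condition is that the range of $\rho_i$ commutes with $\iota(u_{ij})$ for all $j$. Moreover $w_{(i,k),(j,l)}=\rho_i(v_{kl})\iota(u_{ij})$, where $v=u_\beta$. This is exactly Bichon's definition. The comparison with \cite{FP16} is made in Corollary \ref{FPcor}.

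\section{Preliminaries on the planar algebra of $A$}\label{preplanar}

We use shaded planar tangles as in \cite{J99}. A disk of degree $n\geq1$ has $2n$ boundary points, and the intervals $(2i-1,2i)$ are shaded. A disk without boundary points has degree $0$ (also written $+$) or $-$, according to whether its boundary is unshaded or shaded. A \emph{planar subalgebra} is a graded subspace which is stable under the involution and under the maps $Z_T$ of all tangles $T$, including those without inner disks. Of the further axioms for a subfactor planar subalgebra $\cQ$, we will only need $\dim\cQ_-=1$.

The graph $\Gamma(A)$ has a single even vertex, and the loops of length $2n$ based there form a basis of $\cP^{\Gamma(A)}_n$. Put $\delta=\sqrt{\dim A}$. Jones's construction \cite{J00} has the following properties.
\begin{itemize}
\item[(P1)] The algebras $\cP^{\Gamma(A)}_n$ form the Jones tower $\C\subset A\subset A_2\subset\cdots$, and the Jones projections $q_i$ are $\delta^{-1}$ times the usual cup-cap diagrams. Adding a string identifies $\cP^{\Gamma(A)}_-$ with $Z(A)\subset A$.
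\item[(P2)] An empty closed string of either shading counts for $\delta$. Closing up $a\in A$ to a diagram of degree $0$ gives $\delta\tr(a)$.
\end{itemize}
If we add a string to $z\in\cP^{\Gamma(A)}_-$ and close it around its unshaded side, we get $\delta z$. Hence every planar subalgebra satisfies
\begin{equation}\label{minus}
\cQ_-=Z(A)\cap\cQ_1,
\end{equation}
and disks of degree $-$ can always be traded for disks of degree $1$. From now on we consider only degrees $n\geq0$.

Place $n$ disks of degree $1$ side by side and attach the $i$-th one to the outer points $2i-1$ and $2i$. This tangle sends a tensor product of loops of length $2$ to a non-zero multiple of their concatenation. Since there is only one even vertex, it is a bijection, and we use it to identify
\[ \cP^{\Gamma(A)}_n=A^{\ot n}. \]
The involution is compatible with reflection of tangles, so it becomes
\[ (a_1\ot\dots\ot a_n)^\dagger=a_n^*\ot\dots\ot a_1^*. \]

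\begin{lem}\label{moves}
Draw diagrams with their outer points on a horizontal line at the top. The following moves act by the indicated maps on the legs concerned, and by the identity on all other legs.
\begin{center}
\begin{tabular}{ll}
capping the points $2i-1,2i$ & $\delta\eta^*$\\
capping the points $2i,2i+1$ & $m$\\
adding a cup in an unshaded interval & $\eta$\\
adding a cup in a shaded interval & $\delta^{-1}m^*$\\
inserting a disk labelled $\xi$ in an unshaded interval & $\xi$
\end{tabular}
\end{center}
Every labelled tangle is obtained from the empty diagram by such moves, the inserted vectors being its labels.
\end{lem}

\begin{proof}
Joining two neighbouring disks of degree $1$ multiplies their labels, and a bare string is the unit. With (P2), this gives every line but the fourth. Let $D:A\to A\ot A$ be the fourth move. Straightening a string shows that $(\id\ot\delta\tr\circ m)(D(a)\ot b)=ab$ for all $b$. Hence $\delta D(a)=\sum_iae_i\ot e_i=m^*(a)$.

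For the last claim, isotope the tangle so that the strings of each inner disk leave it upwards, numbered from left to right, and so that the disks and the extrema of the strings lie at different heights. Then read it from bottom to top.
\end{proof}

For a symmetry $\gamma$ of $A$, let $\cP(\gamma)_n\subset A^{\ot n}$ be the space of fixed vectors.

\begin{lem}[cf.\ \cite{B05a}]\label{fixedplanar}
$\cP(\gamma)$ is a planar subalgebra of $\cP^{\Gamma(A)}$. For a $\tr$-preserving action $\al$, the space $\cP(\al)_n$ is the fixed point algebra of the extension $\al_n$ of $\al$ to $A_n$.
\end{lem}

\begin{proof}
If the inserted vectors are fixed, all moves in Lemma \ref{moves} are intertwiners, so $\cP(\gamma)$ is stable under tangles. Applying the involution of $\cO$ to the entries of $u^{\ot n}\xi=\xi$ gives those of $u^{\ot n}\xi^\dagger=\xi^\dagger$.

By definition \cite{B01}, $\al_n$ is a homomorphism which extends $\al$ and fixes the Jones projections. An isotopy shows that
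\[ a_1\ot\dots\ot a_n=\delta^{n(n-1)/2}\,a_1(q_1)a_2(q_2q_1)a_3\cdots(q_{n-1}\cdots q_1)a_n. \]
Therefore $\al_n$ has matrix $u_\al^{\ot n}$.
\end{proof}

So our $\cP(\al)$ is the planar algebra of the introduction. By \eqref{minus}, $\al$ is centrally ergodic if and only if $\dim\cP(\al)_-=1$.

\section{Reconstruction of the quantum group}\label{reconstruction}

Let $\cQ$ be any planar subalgebra of $\cP^{\Gamma(A)}$. By Lemma \ref{moves} it contains every $c_n$. Let $\cO_\cQ$ be the universal $*$-algebra generated by the entries of an orthogonal matrix $u$ which fixes all vectors of $\cQ$.

\begin{thm}\label{recthm}
\begin{enumerate}
\item $\cO_\cQ=\Pol(\G_\cQ)$ for a compact quantum group $\G_\cQ$, and $u$ is the matrix of a faithful $\tr$-preserving action $\al_\cQ$ on $A$.
\item $\cP(\al_\cQ)=\cQ$.
\item If $\al$ is a faithful $\tr$-preserving action of $\G$ with $\cP(\al)=\cQ$, then $u\mapsto u_\al$ defines an isomorphism of Hopf $*$-algebras $\cO_\cQ\to\Pol(\G)$.
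\end{enumerate}
\end{thm}

\begin{proof}
(1) Consider the orthogonal matrices $(\sum_ku_{ik}\ot u_{kj})$ over $\cO_\cQ\ot\cO_\cQ$, the identity over $\C$, and $u^\top$ over $\cO_\cQ^{\mathrm{op}}$. Their $n$-th tensor powers are $(u^{\ot n})_{12}(u^{\ot n})_{13}$, the identity, and $(u^{\ot n})^*$, so all three fix $\cQ$. They therefore define a comultiplication, a counit and an antipode, whose axioms are immediate on generators. Now apply (Q1) and Lemma \ref{symlemma}.

(2) Let $\cF$ be the free $*$-algebra on self-adjoint letters $t_{ij}$, and let $I$ be the two-sided ideal generated by the entries of
\begin{equation}\label{relations}
t^{\ot n}\xi-\xi\quad\text{and}\quad\bra{\xi}-\bra{\xi}t^{\ot n}\qquad(n\geq1,\ \xi\in\cQ_n).
\end{equation}
These relations hold in $\cO_\cQ$. For $\xi=c_2$ they express orthogonality, and the involution exchanges the relations of $\xi$ with those of $\xi^\dagger$. Hence $\cO_\cQ=\cF/I$.

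Let $p_n$ be the orthogonal projection of $A^{\ot n}$ onto $\cQ_n$, so that $p_0=1$. The entries of the matrices $t^{\ot n}$, $n\geq0$, are the monomials, which form a basis of $\cF$. We can thus define a linear functional $h$ on $\cF$ by the entrywise formula
\[ h(t^{\ot n})=p_n. \]
We claim that $h(I)=0$. If we multiply an entry of \eqref{relations} on both sides by monomials, we get an entry of $t^{\ot l}L-Lt^{\ot k}$, where $L:A^{\ot k}\to A^{\ot l}$ is one of the two mutually adjoint maps
\[ \id^{\ot r}\ot\xi\ot\id^{\ot s},\qquad\id^{\ot r}\ot\bra{\xi}\ot\id^{\ot s}. \]
Both preserve $\cQ$ by Lemma \ref{moves}. Indeed, the first inserts $\xi$, and the second inserts $\xi^\dagger$ and then applies $\tr\circ m$ to $n$ nested pairs of legs. So $L$ and $L^*$ both preserve $\cQ$, and
\[ h(t^{\ot l}L-Lt^{\ot k})=p_lL-Lp_k=0. \]
This proves the claim, and $h$ descends to $\cO_\cQ$. If now $u^{\ot n}\zeta=\zeta$, applying $h$ gives $p_n\zeta=\zeta$, that is, $\zeta\in\cQ_n$. The other inclusion holds by construction.

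(3) The assignment $u\mapsto u_\al$ defines a morphism $\pi$ of Hopf $*$-algebras, which is onto because $\al$ is faithful. By (Q2) and (2), the Haar states of $\G_\cQ$ and $\G$ send $u^{\ot n}$ and $u_\al^{\ot n}$ to the same projection $p_n$. Thus $h_{\G_\cQ}=h_\G\circ\pi$. If $\pi(z)=0$, then $h_{\G_\cQ}(z^*z)=0$, and so $z=0$ by (Q2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
Since $\dim\cQ_-=1$ and $\cP(\al_\cQ)=\cQ$, the action $\al_\cQ$ is centrally ergodic. Uniqueness is part (3).
\end{proof}

Part (3) and Lemma \ref{symlemma} also give a universal property.

\begin{cor}\label{universal}
Let $\al$ be a faithful $\tr$-preserving action of $\G$ on $A$ and let $\cO$ be a $*$-algebra. Then $\pi\mapsto(\id\ot\pi)\al$ is a bijection from the $*$-homomorphisms $\Pol(\G)\to\cO$ to the symmetries of $A$ over $\cO$ which fix $\cP(\al)$.
\end{cor}

\section{Free products of planar algebras}\label{freeproduct}

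For $x\in A^{\ot n}$ and $y\in B^{\ot n}$, let $x\odot y\in(A\ot B)^{\ot n}$ be the tensor obtained by interleaving the legs. Each move of Lemma \ref{moves} for $A\ot B$ is the tensor product of the same moves for $A$ and for $B$. Hence, for every tangle $T$,
\begin{equation}\label{tensor}
Z_T(x_1\odot y_1,\dots,x_r\odot y_r)=Z_T(x_1,\dots,x_r)\odot Z_T(y_1,\dots,y_r).
\end{equation}
This is the usual identification $\cP^{\Gamma(A\ot B)}=\cP^{\Gamma(A)}\ot\cP^{\Gamma(B)}$.

Fix planar subalgebras $\cP\subset\cP^{\Gamma(A)}$ and $\cQ\subset\cP^{\Gamma(B)}$ with $\dim\cP_-=\dim\cQ_-=1$.

\begin{defi}[\cite{J99}]
Two tangles $T,T'$ of degree $k$ form a \emph{free pair} if they can be drawn in the same outer disk so that the strings and inner disks of $T$ avoid those of $T'$, and the outer points $j$ of $T$ and $j'$ of $T'$ appear in the order
\[ 1,\ 1',\ 2',\ 2,\ 3,\ 3',\ 4',\ 4,\ \dots \]
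The \emph{free product} $\cP*\cQ$ is spanned by the vectors $Z_T(x_1,\dots,x_r)\odot Z_{T'}(y_1,\dots,y_s)$, where $(T,T')$ is a free pair, $x_i\in\cP$ and $y_j\in\cQ$.
\end{defi}

This is a planar subalgebra. Indeed, the reflection of a free pair is free. Moreover, if we draw a second copy of each string of a tangle on its shaded side and fill the inner disks with free pairs, we obtain a free pair. Since $(\cP*\cQ)_1\subset\cP_1\ot\cQ_1$, formula \eqref{minus} gives $\dim(\cP*\cQ)_-=1$.

Let $E(a\ot b)=\tr(b)\,a\ot1$ be the orthogonal projection of $A\ot B$ onto $A\ot1$. We have
\begin{equation}\label{expectation}
E(z)=\sum_i(e_i\ot1)\tr\big((e_i\ot1)z\big),
\end{equation}
so $E$ is the insertion of $c_2\odot1^{\ot2}$ followed by $\id\ot(\tr\circ m)$.

\begin{prop}[\cite{L02,TW18}]\label{generators}
The planar algebra $\cP*\cQ$ is generated by the vectors
\[ x\odot1^{\ot n}\quad\text{and}\quad c_n\odot y\qquad(n\geq1,\ x\in\cP_n,\ y\in\cQ_n). \]
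\end{prop}

\begin{proof}
By Lemma \ref{moves}, $1^{\ot n}$ is the diagram joining each point $2i-1$ to $2i$, and $c_n$ is a positive multiple of the diagram joining each point $2i$ to $2i+1$ modulo $2n$. The points $(2i-1)',(2i)'$ are neighbours in the order above, and so are $2i,2i+1$. Hence the listed vectors come from free pairs, and the planar subalgebra $\cR$ they generate lies in $\cP*\cQ$.

Conversely, let $(T,T')$ be a free pair of degree $k\geq1$ with labels $x_i\in\cP_{n_i}$ and $y_j\in\cQ_{n'_j}$. In either tangle, a part that is not connected to the outer circle evaluates to a scalar, because the spaces of degree $\pm$ are one-dimensional. We may therefore assume that there are no such parts. The order of the outer points then forces the strings and inner disks of $T'$ to lie in shaded regions of $T$, and those of $T$ to lie in unshaded regions of $T'$. Consequently, the union $K$ of the strings, inner disks and shaded regions of $T'$ lies in the shaded part of $T$.

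Let $N$ be a thin regular neighbourhood of $K$ inside that shaded part, and let $C$ be its frontier in the outer disk. This is a system of disjoint curves with one endpoint between $j$ and $j'$ for each $j$. Put
\[ R=T\cup C\cup T'. \]
Shade the shaded regions of $T'$ and the shaded part of $T$ outside $N$. The shading changes across every string, and it is unchanged next to every inner disk. So $R$ is an ordinary tangle of degree $3k$. Label the disks of $T$ by $x_i\odot1^{\ot n_i}$ and those of $T'$ by $c_{n'_j}\odot y_j$. The result belongs to $\cR_{3k}$, and by \eqref{tensor} it equals $\xi\odot\zeta$, where
\[ \xi=Z_R\big((x_i),(c_{n'_j})\big),\qquad\zeta=Z_R\big((1^{\ot n_i}),(y_j)\big). \]
Up to a positive factor, $\xi$ is the labelled tangle $T$ together with some unlabelled strings disjoint from it. Likewise, $\zeta$ is the labelled tangle $T'$ together with some unlabelled strings disjoint from it.

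\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.55cm,y=0.55cm]
\foreach \a in {1,3,5} {\fill[black!15] (\a,0) rectangle (\a+1,1.5);}
\foreach \a in {1,...,6} {\draw (\a,0)--(\a,1.5);}
\begin{scope}[shift={(8,0)}]
\fill[black!15] (1,0) rectangle (6,2.6);
\foreach \a in {2,4} {\filldraw[fill=white] (\a,0)--(\a,1.5) arc (180:0:0.5)--(\a+1,0);}
\draw (1,0)--(1,2.6) (6,0)--(6,2.6);
\end{scope}
\begin{scope}[shift={(16,0)}]
\fill[black!15] (3,0) rectangle (4,2.6);
\foreach \a in {1,5} {\filldraw[fill=black!15] (\a,0)--(\a,1.5) arc (180:0:0.5)--(\a+1,0);}
\draw (3,0)--(3,2.6) (4,0)--(4,2.6);
\end{scope}
\foreach \s in {0,8,16} {
\foreach \a in {1,6} {\node at (\s+\a,-0.5) {\scriptsize $T$};}
\foreach \a in {2,5} {\node at (\s+\a,-0.5) {\scriptsize $C$};}
\foreach \a in {3,4} {\node at (\s+\a,-0.5) {\scriptsize $T'$};}
}
\end{tikzpicture}
\caption{Six outer points of $R$, and the effect of $M$ on $\xi$ and on $\zeta$.}\label{caps}
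\end{figure}

It remains to close up the extra strings. The outer points of $R$ come in $k$ groups of six, belonging in turn to $T,C,T',T',C,T$. To the three legs of each group, apply the map $M(z_1\ot z_2\ot z_3)=E(z_1)z_2E(z_3)$. This preserves $\cR$, by \eqref{expectation} and Lemma \ref{moves}. Explicitly,
\[ M\big((a_1\ot a_2\ot a_3)\odot(b_1\ot b_2\ot b_3)\big)=a_1a_2a_3\ot\tr(b_1)\,b_2\tr(b_3). \]
Up to a positive factor, $M$ thus caps the points $2,3$ and $4,5$ of the group in $\xi$, and the points $1,2$ and $5,6$ in $\zeta$ (Figure \ref{caps}). In both diagrams, these are exactly the endpoints of the extra strings. Those strings become closed loops, and they enclose no part of the labelled tangle, since all of it is connected to the outer circle. By (P2), $M^{\ot k}(\xi\odot\zeta)$ is a positive multiple of $Z_T((x_i))\odot Z_{T'}((y_j))$, which therefore lies in $\cR$.
\end{proof}

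\section{The planar algebra of a free wreath product}\label{wreath}

Let $\varphi$ be a symmetry of $A$ over $\cO$, with matrix $u$. Let $\psi:B\to B\ot(A\ot\cO)$ be a $*$-homomorphism whose matrix entries $V_{kl}\in A\ot\cO$ commute with $\varphi(A)$. Then
\begin{equation}\label{gamma}
\gamma(a\ot b)=\psi(b)\big(1_B\ot\varphi(a)\big),\qquad\text{that is,}\qquad\gamma(a\ot f_l)=\sum_kf_k\ot V_{kl}\,\varphi(a),
\end{equation}
defines a $*$-homomorphism $A\ot B\to A\ot B\ot\cO$. Denote its matrix by $w$.

\begin{lem}\label{key}
The map $\gamma$ is a symmetry over $\cO$ if and only if $\psi$ is a symmetry over $A\ot\cO$. In this case, for $n\geq1$, $x\in A^{\ot n}$ and $y\in B^{\ot n}$,
\[ x\odot1^{\ot n}\in\cP(\gamma)\iff x\in\cP(\varphi),\qquad c_n\odot y\in\cP(\gamma)\iff y\in\cP(\psi). \]
\end{lem}

\begin{proof}
By \eqref{gamma}, the $(k,l)$ block of $w$ is
\begin{equation}\label{factor}
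w_{kl}=(\lambda\ot\id)(V_{kl})\,u.
\end{equation}
Since $u$ is unitary and $\lambda$ is an injective $*$-homomorphism, $w$ is unitary if and only if $V$ is. The equivalence for $x$ holds because $\gamma$ restricts to $\varphi$ on $A\ot1$.

For the equivalence for $y$, let $k,l$ denote multi-indices of length $n$. Take $\theta=\bigotimes_{s=1}^n(a_s\ot f_{l_s})$ and put $a=a_1\cdots a_n$. The entries of $V$ commute with $\varphi(A)$, and $\varphi$ preserves $\tr$, so
\begin{align*}
\bra{c_n\odot y}\,w^{\ot n}\theta&=\sum_k\overline{y_k}\,(\tr\ot\id)\big(V_{k_1l_1}\varphi(a_1)\cdots V_{k_nl_n}\varphi(a_n)\big)\\
&=(\tr\ot\id)\big(\varphi(a)\,(\bra{y}V^{\ot n})_l\big),\\
\bra{c_n\odot y}\,\theta&=\tr(a)\,\overline{y_l}=(\tr\ot\id)\big(\varphi(a)\,\overline{y_l}\big).
\end{align*}
An element $z=\sum_ie_i\ot z_i$ of $A\ot\cO$ is determined by the values $(\tr\ot\id)(\varphi(e_j)z)=\sum_iu_{ij}z_i$, because $uu^\top=1$. Hence $\bra{c_n\odot y}w^{\ot n}=\bra{c_n\odot y}$ if and only if $\bra{y}V^{\ot n}=\bra{y}$. As $w$ and $V$ are unitary, this is the claim.
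\end{proof}

\begin{thm}\label{wreaththm}
Let $\al,\beta$ be as in Theorem \ref{mainB} and put $\cR=\cP(\al)*\cP(\beta)$. There is a $*$-isomorphism $\cW\cong\cO_\cR$ which carries $\beta\wr_*\al$ to $\al_\cR$.
\end{thm}

\begin{proof}
We show that the two algebras have the same universal property. Let $\cO$ be a $*$-algebra. A $*$-homomorphism $\cO_\cR\to\cO$ is the same as a symmetry $\gamma$ of $A\ot B$ over $\cO$ which fixes $\cR$. A $*$-homomorphism $\cW\to\cO$ is a commuting pair $(\iota,\rho)$. By Corollary \ref{universal}, applied over $\cO$ and over $A\ot\cO$, this is the same as a pair of symmetries
\[ \varphi=(\id\ot\iota)\al\ \text{ fixing }\cP(\al),\qquad\psi=(\id\ot\rho)\beta\ \text{ fixing }\cP(\beta), \]
such that the matrix entries of $\psi$ commute with $\varphi(A)$.

Given such a pair, the image of $\beta\wr_*\al$ is the map $\gamma$ of \eqref{gamma}. By Lemma \ref{key}, it is a symmetry fixing the generators in Proposition \ref{generators}. By Lemma \ref{fixedplanar}, it fixes all of $\cR$.

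Conversely, let $\gamma$ be a symmetry fixing $\cR$. It fixes $c_2\odot1^{\ot2}$, so by \eqref{expectation} its matrix commutes with the orthogonal projection $E$. Hence $\gamma$ restricts to a symmetry $\varphi$ of $A=A\ot1$. Put $\psi(b)=\gamma(1\ot b)$. Since $A\ot1$ commutes with $1\ot B$, the matrix entries of $\psi$ commute with $\varphi(A)$, and $(\varphi,\psi)$ is the unique pair satisfying \eqref{gamma}. By Lemma \ref{key}, $\psi$ is a symmetry, $\varphi$ fixes $\cP(\al)$, and $\psi$ fixes $\cP(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
By Theorems \ref{wreaththm} and \ref{recthm}, the algebra $\cW$ is $\Pol(\G_\cR)$, and the matrix of $\beta\wr_*\al$ is a representation whose entries generate it. Thus $\G\wr_*\F=\G_\cR$, and $\beta\wr_*\al$ is a faithful $\tr$-preserving action with planar algebra $\cR=\cP(\al)*\cP(\beta)$. It is centrally ergodic because $\dim\cR_-=1$.
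\end{proof}

We finish by checking that the construction of Fima and Pittau is a special case. Recall that $C(\G_{aut}(A,\tr))$ is the universal $C^*$-algebra over which $A$ has a symmetry (\cite{Wa98,B99} and Lemma \ref{symlemma}). Let $\TLJ_\delta\subset\cP^{\Gamma(A)}$ be the span of the diagrams without inner disks. Every symmetry fixes $\TLJ_\delta$, so by Theorem \ref{recthm} the universal action has planar algebra $\TLJ_\delta$ and is centrally ergodic.

Choose a representative $v^\sigma$ on $H_\sigma$ for each $\sigma\in\Irr(\G)$. The $C^*$-algebra of \cite{FP16} is universal for the entries of unitaries $\sfa(\sigma)$ on $A\ot H_\sigma$ subject to
\begin{equation}\label{FPrel}
\eta\in\Mor(1,\sfa(1)),\qquad(m\ot S)\Sigma_{23}\in\Mor\big(\sfa(\sigma)\ot\sfa(\sigma'),\sfa(\tau)\big)
\end{equation}
for all $S\in\Mor(v^\sigma\ot v^{\sigma'},v^\tau)$, where $\Sigma_{23}$ flips the middle legs. Its comultiplication makes each $\sfa(\sigma)$ a representation. Decomposing $u_\beta$ into irreducibles defines a representation $\sfa(u_\beta)$ on $A\ot B$.

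\begin{cor}\label{FPcor}
Let $\al$ be the universal action of $\F=\G_{aut}(A,\tr)$. Then $\G\wr_*\F$ is the quantum group of \cite{FP16}, and $\sfa(u_\beta)$ is the matrix of $\beta\wr_*\al$. In particular, its planar algebra is $\TLJ_\delta*\cP(\beta)$.
\end{cor}

\begin{proof}
The elements $v^\sigma_{kl}$ form a basis of $\Pol(\G)$. So a family of matrices $\sfa(\sigma)$ over a $C^*$-algebra $\cO$ is the same as a linear map $\Phi:A\ot\Pol(\G)\to A\ot\cO$, the $(k,l)$ block of $\sfa(\sigma)$ being the matrix of $\Phi(\,\cdot\ot v^\sigma_{kl})$. The first relation in \eqref{FPrel} says that $\Phi$ is unital. The second reads
\[ \sum_{k,k'}S_{p,kk'}\Big(\Phi(a\ot v^\sigma_{kl})\,\Phi(a'\ot v^{\sigma'}_{k'l'})-\Phi(aa'\ot v^\sigma_{kl}v^{\sigma'}_{k'l'})\Big)=0. \]
As $\tau$ varies, the maps $S$ have no common kernel, so this says that $\Phi$ is multiplicative. Hence \eqref{FPrel} means that $\Phi(a\ot g)=\rho(g)\varphi(a)$ for two homomorphisms $\varphi,\rho$ with commuting ranges.

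We have $\sfa(1)=u_\varphi$. As in \eqref{factor}, all the $\sfa(\sigma)$ are unitary exactly when $u_\varphi$ and all the matrices $\rho(v^\sigma)$ are. By Lemma \ref{symlemma}, the first condition says that $\varphi$ is a symmetry, that is, $\varphi=(\id\ot\iota)\al$ for a unique $*$-homomorphism $\iota$. The second says that $\rho$ preserves adjoints, because $\rho(v^\sigma)^{-1}=\rho((v^\sigma)^*)$. We have recovered the commuting pairs of Definition \ref{defwreath}. Finally, the blocks of $\sfa(u_\beta)$ are the matrices of the maps $\Phi(\,\cdot\ot(u_\beta)_{kl})$. So $\sfa(u_\beta)$ is the matrix of $\beta\wr_*\al$, and the comultiplications agree.
\end{proof}

\begin{thebibliography}{BDV06}

\bibitem[B99]{B99} T. Banica, Symmetries of a generic coaction, \emph{Math. Ann.} \textbf{314} (1999), 763--780.

\bibitem[B01]{B01} T. Banica, Subfactors associated to compact Kac algebras, \emph{Integral Equations Operator Theory} \textbf{39} (2001), 1--14.

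\bibitem[B05a]{B05a} T. Banica, The planar algebra of a coaction, \emph{J. Operator Theory} \textbf{53} (2005), 119--158.

\bibitem[B05b]{B05b} T. Banica, Quantum automorphism groups of homogeneous graphs, \emph{J. Funct. Anal.} \textbf{224} (2005), 243--280.

\bibitem[BB07]{BB07} T. Banica and J. Bichon, Free product formulae for quantum permutation groups, \emph{J. Inst. Math. Jussieu} \textbf{6} (2007), 381--414.

\bibitem[BC07]{BC07} T. Banica and B. Collins, Integration over compact quantum groups, \emph{Publ. Res. Inst. Math. Sci.} \textbf{43} (2007), 277--302.

\bibitem[Bi04]{Bi04} J. Bichon, Free wreath product by the quantum permutation group, \emph{Algebr. Represent. Theory} \textbf{7} (2004), 343--362.

\bibitem[BDV06]{BDV06} J. Bichon, A. De Rijdt and S. Vaes, Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups, \emph{Comm. Math. Phys.} \textbf{262} (2006), 703--728.

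\bibitem[BJ97]{BJ97} D. Bisch and V. F. R. Jones, Algebras associated to intermediate subfactors, \emph{Invent. Math.} \textbf{128} (1997), 89--157.

\bibitem[DK94]{DK94} M. S. Dijkhuizen and T. H. Koornwinder, CQG algebras: a direct algebraic approach to compact quantum groups, \emph{Lett. Math. Phys.} \textbf{32} (1994), 315--330.

\bibitem[FP16]{FP16} P. Fima and L. Pittau, The free wreath product of a compact quantum group by a quantum automorphism group, \emph{J. Funct. Anal.} \textbf{271} (2016), 1996--2043.

\bibitem[FT25]{FT25} P. Fima and A. Troupel, Generalized free wreath products and their operator algebras, arXiv:2504.00596.

\bibitem[J99]{J99} V. F. R. Jones, Planar algebras, I, arXiv:math/9909027.

\bibitem[J00]{J00} V. F. R. Jones, The planar algebra of a bipartite graph, in \emph{Knots in Hellas '98}, World Scientific, 2000, 94--117.

\bibitem[L02]{L02} Z. Landau, Exchange relation planar algebras, \emph{Geom. Dedicata} \textbf{95} (2002), 183--214.

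\bibitem[LT16]{LT16} F. Lemeux and P. Tarrago, Free wreath product quantum groups: the monoidal category, approximation properties and free probability, \emph{J. Funct. Anal.} \textbf{270} (2016), 3828--3883.

\bibitem[M18]{M18} S. Malacarne, Woronowicz's Tannaka--Krein duality and free orthogonal quantum groups, \emph{Math. Scand.} \textbf{122} (2018), 151--160; arXiv:1602.04807.

\bibitem[NT13]{NT13} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

\bibitem[RV24]{RV24} L. Rollier and S. Vaes, Quantum automorphism groups of connected locally finite graphs and quantizations of discrete groups, \emph{Int. Math. Res. Not.} (2024).

\bibitem[S08]{S08} A. Schrijver, Tensor subalgebras and first fundamental theorems in invariant theory, \emph{J. Algebra} \textbf{319} (2008), 1305--1319.

\bibitem[TW18]{TW18} P. Tarrago and J. Wahl, Free wreath product quantum groups and standard invariants of subfactors, \emph{Adv. Math.} \textbf{331} (2018), 1--57; arXiv:1609.01931.

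\bibitem[Wa98]{Wa98} S. Wang, Quantum symmetry groups of finite spaces, \emph{Comm. Math. Phys.} \textbf{195} (1998), 195--211.

\bibitem[Wo87]{Wo87} S. L. Woronowicz, Compact matrix pseudogroups, \emph{Comm. Math. Phys.} \textbf{111} (1987), 613--665.

\bibitem[Wo88]{Wo88} S. L. Woronowicz, Tannaka--Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups, \emph{Invent. Math.} \textbf{93} (1988), 35--76.

\end{thebibliography}

\end{document}
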